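\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Schwarz--Pick inequality for positive commutators]{A Schwarz--Pick Inequality for the\\ Howland--Kato Commutator Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato's conjecture that a non-zero positive commutator $i[f(P),g(Q)]$ forces $f$ and $g$ to be analytic, in strips whose half-widths have product $\pi/2$, is now known to be false. We prove that the Schwarz--Pick inequality predicted by the conjecture nevertheless holds for every such commutator, with Kato's constant: if $f$ and $g$ increase from $-1$ to $1$, then
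$f'(\xi)g'(x)\le\frac\pi2(1-f(\xi)^2)(1-g(x)^2)$.
We determine when equality holds and construct an infinite-dimensional family of extremal pairs which are not of Kato's type. We also show that an exact criterion for positivity would have to decide whether $V(Q)+W(P)\ge0$ for arbitrary bounded $V$ and $W$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P=-i\,d/dx$ and $Q=x$ act in $L^2(\R)$. For bounded real measurable $f$ and $g$ put
$$C=C(f,g)=i[f(P),g(Q)],$$
and call $(f,g)$ a \emph{positive pair} if $C\ge0$ and $C\ne0$. Howland \cite{H} met such a pair in his work on dense point spectrum, and Kato \cite{K} set out to find all of them. For $a>0$ write $\hat a=\pi/2a$. Let $K_a$ be the class of bounded real functions on $\R$ which extend analytically to $|\Im z|<a$ with $\Im f(z)\Im z\ge0$. Kato proved that $K_a$ consists of the functions
\begin{equation}\label{rep}
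f(x)=\int\tanh\hat a(x-t)\,d\nu(t)+c,
\end{equation}
with $\nu$ a finite positive measure and $c$ real. He also proved that $C\ge0$ whenever $f\in K_a$, $g\in K_b$ and $ab=\pi/2$. The basic example is $f=\tanh\alpha\xi$, $g=\tanh\beta x$ with $\alpha\beta=\pi/2$, where $C$ has rank one. Kato suspected that, up to a common sign, every positive pair lies in some $K_a\times K_b$ with $ab=\pi/2$. As in \cite{HK}, we call this conjecture K.

Herbst and Kriete \cite[Theorems 1.2, 1.3, 1.5]{HK} proved two facts which we will use. First, $C=0$ only if one of the functions is a.e.\ constant or both have periodic versions. Second, after a change on null sets and possibly a common change of sign, the members of a positive pair are continuous and strictly increasing, with absolutely continuous inverses. They obtained quantitative conclusions under additional hypotheses: half of K when one function is in a Kato class and has suitable exponential decay \cite[Theorem 1.6]{HK}, and bounds on $g'$ when $df$ has finite variance \cite[Theorem 11.1]{HK}. Froese and Herbst \cite{FH} weakened the first hypothesis and proved that $f$ and $g$ are always absolutely continuous.

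Frank and Ivanisvili \cite{FI} then disproved K, by showing that $(\arctan,\arctan)$ is a positive pair. Most recently Froese, Herbst and Schraven \cite{FHS} proved K for commutators of finite rank. They also showed that the members of a positive pair are always $C^1$ with positive derivatives, and that generically these derivatives are not H\"older continuous on any interval.

So analyticity is lost, and one may wonder whether the number $\pi/2$ means anything for a general positive pair. We will show that it does. Call a continuous, strictly increasing function \emph{normalized} if its limits at $\pm\infty$ are $\pm1$. Affine changes of $f$ and $g$ bring any positive pair to a pair of normalized functions. For these we write $f=\tanh F$, $g=\tanh G$, and set
$$L(f)=\sup_{s\ne t}\frac{F(s)-F(t)}{s-t}\in(0,\infty],\qquad H_a=\{f:\ L(f)\le\hat a\}.$$
Thus $L(f)$ is the Lipschitz constant of $f$ as a map into $(-1,1)$ with its hyperbolic metric. If $f\in K_a$ is normalized, then in \eqref{rep} $c=0$ and $\nu$ is a probability measure. Jensen's inequality gives
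\begin{equation}\label{jensen}
f'(x)=\hat a\int\big(1-\tanh^2\hat a(x-t)\big)\,d\nu(t)\le\hat a\,(1-f(x)^2),
\end{equation}
with equality at some $x$ only if $\nu$ is a point mass. This is the Schwarz--Pick lemma for the strip, and it says that $f\in H_a$. Our main result is that K becomes true when $K_a$ is replaced by $H_a$.

\begin{thm}\label{main}
Every normalized positive pair satisfies
$$L(f)\,L(g)\le\pi/2 .$$
Equivalently, there are $a,b>0$ with $ab=\pi/2$ such that $f\in H_a$ and $g\in H_b$. In particular, wherever the derivatives exist,
\begin{equation}\label{SP}
f'(\xi)\,g'(x)\le\frac\pi2\,\big(1-f(\xi)^2\big)\big(1-g(x)^2\big).
\end{equation}
\end{thm}

No decay, moment or smoothness is assumed. The constant is best possible, since the rank one pairs give equality in \eqref{SP} at every point. By \cite[Theorem 1.3]{FHS} the derivatives in fact exist everywhere, but our proofs do not use this.

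Next we determine the case of equality. By Lemma \ref{inv} below we may move the point in question to $\xi=x=0$ and arrange that $f(0)=g(0)=0$.

\begin{thm}\label{equality}
Let $(f,g)$ be a normalized positive pair with $f(0)=g(0)=0$, and suppose that $f'(0)$ and $g'(0)$ exist and are positive. Then $f'(0)g'(0)=\pi/2$ if and only if $f$ and $g$ are odd and the Fourier transform of $1/g$ is a constant multiple of $1/f$. Here $1/f$ and $1/g$ are taken as principal values.
\end{thm}

The rigidity in \eqref{jensen} suggests that only the rank one pairs should give equality. This is far from true. Kato's pairs are arithmetic means of translates of $\tanh$. It turns out that harmonic means of dilates of $\tanh$ also give positive pairs, and all of these are extremal.

\begin{thm}\label{harmonic}
Let $A,B\ge0$ and let $\rho$ be a positive measure on $(0,\infty)$ such that $m_0=A+\int d\rho$ and $m_1=B+\int\lambda^{-1}d\rho$ are finite and non-zero. Define $f$ and $g$ by $f(0)=g(0)=0$ and
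\begin{align*}
\frac1{g(x)}&=A\sgn x+\frac Bx+\int\coth(\lambda x)\,d\rho(\lambda),\\
\frac1{f(\xi)}&=\frac{2A}{\pi\xi}+B\sgn\xi+\int\coth\Big(\frac{\pi\xi}{2\lambda}\Big)\frac{d\rho(\lambda)}\lambda .
\end{align*}
Then $(m_1f,m_0g)$ is a normalized positive pair which gives equality in \eqref{SP} at $\xi=x=0$. It satisfies the conclusion of {\rm K} only if $m_0g=\tanh\beta x$ for some $\beta$.
\end{thm}

For example, $\rho=\delta_1+\delta_2$ and $A=B=0$ give the pair
$$f(\xi)=\frac{2\sinh(\pi\xi/2)}{3\cosh(\pi\xi/2)+1},\qquad g(x)=\frac{\sinh2x}{2\cosh2x+1}.$$
It violates K although both functions are analytic in strips and have exponentially decaying derivatives. At the other extreme, $\rho=0$ leads to functions which are not even $C^2$, and for which the problem can be solved exactly.

\begin{corollary}\label{exact}
For $s,t>0$,
$$i\Big[\frac{P}{s+|P|},\frac{Q}{t+|Q|}\Big]\ge0\quad\text{if and only if}\quad st\ge\frac2\pi .$$
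\end{corollary}

In general \eqref{SP} is not sufficient for positivity. Indeed every $f$ which forms a positive pair with $\tanh$ is analytic by \cite[Theorem 1.6]{HK}, while each $H_a$ contains non-analytic functions. We do not have a description of all positive pairs. Our last theorem shows what such a description would have to contain, even arbitrarily close to a rank one pair.

\begin{thm}\label{tangent}
Let $V$ and $W$ be bounded real measurable functions with $W\ge0$. Formulas \eqref{geps} and \eqref{feps} define, for small $\eps>0$, normalized functions $f_\eps$ depending only on $W$ and $g_\eps$ depending only on $V$. They tend to $\tanh(\pi\xi/2)$ and $\tanh x$ as $\eps\downarrow0$. If $V(Q)+W(P)\ge0$, then $(f_\eps,g_\eps)$ is a positive pair for all sufficiently small $\eps$. Otherwise it fails to be a positive pair for all sufficiently small $\eps$.
\end{thm}

The condition $W\ge0$ is no restriction, since a constant can be moved from $V$ to $W$.

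The four theorems are proved in turn in Sections \ref{s2}--\ref{s5}. Section \ref{s6} derives sharp uncertainty principles from Theorem \ref{main} and compares it with earlier estimates.

The inner product $(\cdot,\cdot)$ is linear in its second entry, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing of a distribution with a test function. We put $\hat\phi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\phi(x)\,dx$ and write $\mathcal S$ for the Schwartz space. An odd function which is $O(1/|x|)$ at the origin is identified with its principal value.

\section{Theorem \ref{main} - the inequality}\label{s2}

We begin with the symmetries of the problem, all of which appear in \cite{K,HK}.

\begin{lemma}\label{inv}
Let $f=\tanh F$ and $g=\tanh G$, and suppose $C(f,g)\ge0$. The commutator remains positive if
\begin{itemize}
\item[(a)] $f$ or $g$ is translated, or convolved with a probability density;
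\item[(b)] $f$ and $g$ are interchanged;
\item[(c)] a real constant is added to $F$ or to $G$.
\end{itemize}
\end{lemma}

\begin{proof}
A translation of $f$ or $g$ conjugates $C$ by $e^{isQ}$ or $e^{isP}$, and a convolution averages such conjugates. This gives (a). Complex conjugation followed by the inverse Fourier transform is an antiunitary map which exchanges $P$ and $Q$, and this gives (b). For (c), subtracting a constant from $F$ replaces $f$ by $\tilde f=(f-r)/(1-rf)$ for some $|r|<1$, and
$$C(\tilde f,g)=(1-r^2)\,(1-rf(P))^{-1}\,C(f,g)\,(1-rf(P))^{-1}.$$
The statement for $G$ follows from (b).
\end{proof}

For any $\psi\in L^2(\R)$ we have
\begin{equation}\label{form}
(\psi,C\psi)=-2\Im\big(\psi,f(P)(g\psi)\big).
\end{equation}
We will apply this to a regularization of $\psi=1/g$. For $0<\eps<1$ let
$$\theta(x)=\frac1{1+x^2},\qquad u_\eps(x)=\theta(\eps x)-\theta(x/\eps),\qquad \psi_\eps=u_\eps/g .$$

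\begin{lemma}\label{test}
Let $f$ and $g$ be normalized, vanish at $0$, and be differentiable at $0$ with $g'(0)>0$. Then $\psi_\eps\in L^2(\R)$ and
$$\lim_{\eps\downarrow0}(\psi_\eps,C\psi_\eps)=\frac{\pi}{g'(0)}-2f'(0).$$
\end{lemma}

\begin{proof}
The hypotheses give a constant $M$ with
\begin{equation}\label{bounds}
|f(\xi)|\le M|\xi|,\qquad 1/|g(x)|\le M\max(1,1/|x|).
\end{equation}
We have $0\le u_\eps(x)\le\min\{\theta(\eps x),\,x^2/(x^2+\eps^2)\}$. Hence
$$|\psi_\eps(x)|\le M\Big(\theta(\eps x)+\frac{|x|}{x^2+\eps^2}\Big),\qquad\text{so that}\quad\|\psi_\eps\|^2=O(1/\eps).$$
Changing variables separately in the two terms of $u_\eps$, we find
\begin{equation}\label{split}
(\psi_\eps,f(P)u_\eps)=\big(v_\eps,\ \eps^{-1}f(\eps P)\theta\big)-\big(w_\eps,\ f(P/\eps)\theta\big),
\end{equation}
where
$$v_\eps(y)=\psi_\eps(y/\eps)=\frac{\theta(y)-\theta(y/\eps^2)}{g(y/\eps)},\qquad
w_\eps(y)=\eps\psi_\eps(\eps y)=\frac{\theta(\eps^2y)-\theta(y)}{g(\eps y)/\eps}.$$
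Both $\|v_\eps\|^2$ and $\|w_\eps\|^2$ equal $\eps\|\psi_\eps\|^2$, which is bounded. For $y\ne0$,
$$v_\eps(y)\to\theta(y)\sgn y,\qquad w_\eps(y)\to\frac{1-\theta(y)}{g'(0)y}=\frac{y\theta(y)}{g'(0)},$$
so these limits also hold weakly in $L^2$. Since $\hat\theta(\xi)=\sqrt{\pi/2}\,e^{-|\xi|}$, dominated convergence gives the strong limits
$$\eps^{-1}f(\eps P)\theta\to f'(0)P\theta=-if'(0)\theta',\qquad f(P/\eps)\theta\to\sgn(P)\theta=iy\theta(y).$$
Therefore \eqref{split} tends to
$$-if'(0)\int\theta\theta'\sgn y\,dy-\frac{i}{g'(0)}\int y^2\theta^2\,dy=if'(0)-\frac{i\pi}{2g'(0)} .$$
Now use \eqref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First suppose that $f$ and $g$ are smooth with positive derivatives. Fix $\xi_0$ and $x_0$. By Lemma \ref{inv} the functions
$$\tanh\big(F(\xi_0+\xi)-F(\xi_0)\big),\qquad\tanh\big(G(x_0+x)-G(x_0)\big)$$
have a positive commutator. They satisfy the hypotheses of Lemma \ref{test}, and their derivatives at $0$ are $F'(\xi_0)$ and $G'(x_0)$. Hence $F'(\xi_0)G'(x_0)\le\pi/2$. By the mean value theorem,
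\begin{equation}\label{quot}
\frac{F(\xi)-F(\eta)}{\xi-\eta}\cdot\frac{G(x)-G(y)}{x-y}\le\frac\pi2\qquad(\xi\ne\eta,\ x\ne y).
\end{equation}

In general, convolve $f$ and $g$ with a Gaussian probability density. The resulting functions are normalized and smooth with positive derivatives, and their commutator is positive by Lemma \ref{inv}. They converge pointwise to $f$ and $g$ as the variance tends to $0$. Since $|f|<1$ and $|g|<1$ everywhere, \eqref{quot} passes to the limit.

Both quotients in \eqref{quot} are positive, so $L(f)$ and $L(g)$ are finite and $L(f)L(g)\le\pi/2$. With $b=L(f)$ and $a=\pi/2b$, this says that $f\in H_a$ and $g\in H_b$. Finally, \eqref{SP} is the inequality $F'(\xi)G'(x)\le\pi/2$.
\end{proof}

\begin{remark}
The choice of $1/g$ as a test function was suggested by the boundary values of Pincus' determining function of a hyponormal operator (see \cite{Cl}). Nothing from that theory is needed above.
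\end{remark}

\section{Theorem \ref{equality} - the case of equality}\label{s3}

In this section $f$ and $g$ are as in Theorem \ref{equality}, so both satisfy both bounds in \eqref{bounds}. Let $\mathcal O$ be the set of odd functions $\phi$ with $\hat\phi\in C_0^\infty(\R)$. For a constant $\kappa$, consider the identity
\begin{equation}\label{dual}
\int\frac{\overline{\phi(x)}}{g(x)}\,dx=\kappa\int\frac{\overline{\hat\phi(\xi)}}{f(\xi)}\,d\xi\qquad\text{for all }\phi\in\mathcal O .
\end{equation}
Both integrals converge absolutely. If $f$ and $g$ are odd, \eqref{dual} says exactly that the Fourier transform of $1/g$ is $\kappa/f$. Fix a non-zero $\phi_0\in\mathcal O$ with $\xi\hat\phi_0(\xi)\ge0$.

\begin{lemma}\label{scale}
If \eqref{dual} holds, then
$$\kappa=-i\sqrt{\pi/2}\,/g'(0)=-i\sqrt{2/\pi}\,f'(0).$$
In particular $f'(0)g'(0)=\pi/2$.
\end{lemma}

\begin{proof}
Apply \eqref{dual} to $\phi_0(x/s)$ with $s>0$. This gives
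$$\int\overline{\phi_0(y)}\,\frac{s}{g(sy)}\,dy=\kappa\int\frac{\hat\phi_0(\eta)}{f(\eta/s)}\,d\eta .$$
First let $s\to0$. Then, starting again, divide by $s$ and let $s\to\infty$. By \eqref{bounds} and dominated convergence we obtain
$$\frac1{g'(0)}\int\frac{\overline{\phi_0(y)}}y\,dy=\kappa\int\hat\phi_0(\eta)\sgn\eta\,d\eta,\qquad
\int\overline{\phi_0(y)}\sgn y\,dy=\frac{\kappa}{f'(0)}\int\frac{\hat\phi_0(\eta)}\eta\,d\eta .$$
The two integrals over $\eta$ are positive. The Fourier transforms of $1/y$ and $\sgn y$ are $-i\sqrt{\pi/2}\sgn\eta$ and $-i\sqrt{2/\pi}/\eta$, so the result follows from Parseval's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
The ``if'' part is contained in Lemma \ref{scale}.

Suppose that $f'(0)g'(0)=\pi/2$. Since $C\ge0$, Lemma \ref{test} gives
$$\|C\psi_\eps\|^2\le\|C\|(\psi_\eps,C\psi_\eps)\to0.$$
Put $z_\eps=f(P)\psi_\eps$, so that $C\psi_\eps=if(P)u_\eps-igz_\eps$. By \eqref{bounds},
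$$\|f(P)u_\eps\|\le\eps^{1/2}\big(M\|\theta'\|+\|\theta\|\big).$$
Hence $\|gz_\eps\|\to0$. Using \eqref{bounds} again, we see that $1_{|x|>1}z_\eps$ and $x1_{|x|\le1}z_\eps$ tend to $0$ in $L^2$. The second of these then tends to $0$ in $L^1$, so the derivative of the Fourier transform of $1_{|x|\le1}z_\eps$ tends to $0$ uniformly. If $\kappa_\eps$ is the value of that Fourier transform at $0$, we conclude that
\begin{equation}\label{loc}
f\hat\psi_\eps-\kappa_\eps=\hat z_\eps-\kappa_\eps\to0\quad\text{in }L^2_{\rm loc}(\R).
\end{equation}

Let $\phi\in\mathcal O$. The function $\hat\phi/f$ is bounded and has compact support, so \eqref{loc} gives
$$(\phi,\psi_\eps)=\kappa_\eps\int\frac{\overline{\hat\phi(\xi)}}{f(\xi)}\,d\xi+o(1).$$
The left side tends to $\int\bar\phi/g\,dx$ by dominated convergence. Taking $\phi=\phi_0$ shows that $\kappa_\eps$ has a limit $\kappa$, and then \eqref{dual} follows.

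It remains to show that $f$ and $g$ are odd. By \eqref{loc}, $\hat\psi_\eps\to\kappa/f$ in $L^2_{\rm loc}(\R\setminus\{0\})$. Since $\psi_\eps$ is real, $\kappa/f(-\xi)=\bar\kappa/f(\xi)$. By Lemma \ref{scale}, $\kappa$ is purely imaginary and non-zero, so $f$ is odd. By Lemma \ref{inv}(b) the same argument applies to $g$.
\end{proof}

\section{Theorem \ref{harmonic} - harmonic means of $\tanh$}\label{s4}

Write $c_\lambda(x)=\coth\lambda x$. We need one classical Fourier transform \cite[3.981]{GR}. For $|\gamma|<\mu$, and by a limit also for $\gamma=\mu$,
\begin{equation}\label{FT}
\Big(\frac{\cosh\gamma x}{\sinh\mu x}\Big)^{\wedge}(\xi)=-\frac{i}{\mu}\sqrt{\frac\pi2}\ \frac{\sinh(\pi\xi/\mu)}{\cosh(\pi\xi/\mu)+\cos(\pi\gamma/\mu)} .
\end{equation}
In particular $\hat c_\lambda(\xi)=-i\sqrt{\pi/2}\,\lambda^{-1}\coth(\pi\xi/2\lambda)$.

For an odd tempered distribution $p$ on $\R$, define a tempered distribution on $\R^2$ by
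$$Y[p]=p(x)p(y)+p(x)p(x-y)+p(y)p(y-x).$$
Each term is a tensor product in suitable linear coordinates, and so is well defined. Let $Y[\cdot,\cdot]$ be the symmetric bilinear form with $Y[p,p]=Y[p]$. If $p$ and $h$ are odd, then
\begin{equation}\label{polar}
\begin{split}
2Y[p,h]={}&p(x)\big(h(y)+h(x-y)\big)+p(y)\big(h(x)-h(x-y)\big)\\
&+p(x-y)\big(h(x)-h(y)\big).
\end{split}
\end{equation}

\begin{lemma}\label{YB}
For $\lambda,\mu>0$,
$$Y[c_\lambda,c_\mu]=1+\frac{\pi^2}{\lambda\mu}\,\delta(x)\delta(y)+N_{\lambda\mu}(x,y),$$
where $N_{\lambda\mu}$ is a bounded, continuous, positive semidefinite kernel, and $N_{\lambda\lambda}=0$.
\end{lemma}

\begin{proof}
The case $\lambda=\mu$ is the hyperbolic form of the Poincar\'e--Bertrand formula. To prove it, start from
$$\coth z\coth w+\coth(z-w)\coth z-\coth(z-w)\coth w=1$$
with $z=\lambda(x+i\eps)$ and $w=\lambda(y-i\eps)$. Let $\eps\downarrow0$, use $\coth\lambda(x\pm i0)=c_\lambda\mp i\pi\lambda^{-1}\delta$, and take real parts. The three terms on the left give the three terms of $Y[c_\lambda]$, together with $\pi^2\lambda^{-2}\delta(x)\delta(y)$ multiplied by $+1$, $-1$ and $-1$ respectively. This is the assertion.

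Now let $\lambda<\mu$. Write $c_\mu=(\lambda/\mu)c_\lambda+h$, where $h$ is odd and smooth, and is bounded together with its derivatives. In \eqref{polar} with $p=c_\lambda$, each bracket vanishes on the line where the factor in front of it is singular. Thus $Y[c_\lambda,h]$ is a bounded continuous function, and by the first case so is $N_{\lambda\mu}$. We may therefore compute $N_{\lambda\mu}$ pointwise, off the lines $x=0$, $y=0$ and $x=y$. There it equals $Y[c_\lambda-c_\mu,-c_\lambda]$.

Put
$$T(x)=(c_\lambda-c_\mu)(x)\sinh^2\lambda x=\frac{\cosh\mu x-\cosh\gamma x}{2\sinh\mu x},\qquad\gamma=\mu-2\lambda\in(-\mu,\mu).$$
From \eqref{polar} and the identity $\coth z\pm\coth w=\sinh(w\pm z)/(\sinh z\sinh w)$ we get
\begin{equation}\label{N}
2N_{\lambda\mu}(x,y)=\frac{T(x-y)-T(x)+T(y)}{\sinh\lambda x\,\sinh\lambda y\,\sinh\lambda(x-y)} .
\end{equation}
By \eqref{FT}, $T(x)=\int_0^\infty\sin(\omega x)\,\tau(\omega)\,d\omega$, where
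$$\tau(\omega)=\frac{\sinh(\pi\omega/\mu)}{2\mu}\left(\frac1{\cosh(\pi\omega/\mu)-1}-\frac1{\cosh(\pi\omega/\mu)+\cos(\pi\gamma/\mu)}\right)>0 .$$
The function $\tau$ is $O(1/\omega)$ at $0$ and decays exponentially. Insert this representation into \eqref{N} and use
$$\sin\omega(x-y)-\sin\omega x+\sin\omega y=4\sin\frac{\omega x}2\,\sin\frac{\omega y}2\,\sin\frac{\omega(x-y)}2 .$$
The result is
$$N_{\lambda\mu}(x,y)=2\int_0^\infty k_\omega(x)\,k_\omega(y)\,k_\omega(x-y)\,\tau(\omega)\,d\omega,\qquad k_\omega(x)=\frac{\sin(\omega x/2)}{\sinh\lambda x}.$$
Since $|k_\omega|\le\omega/2\lambda$, the integral converges uniformly and the formula holds on all of $\R^2$. By \eqref{FT} with $\gamma=0$, $\hat k_\omega(\xi)$ is a positive multiple of
$$\tanh\frac{\pi(2\xi+\omega)}{4\lambda}-\tanh\frac{\pi(2\xi-\omega)}{4\lambda}>0.$$
Hence $k_\omega(x-y)$ is a positive semidefinite kernel, and so is $N_{\lambda\mu}$.
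\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
First suppose that $A=B=0$ and that $\rho$ has finite support. Then $f$ and $g$ are smooth with bounded derivatives. By \eqref{FT}, $p=1/g$ has Fourier transform $-i\sqrt{\pi/2}/f$.

Let $\psi\in\mathcal S$, and put $u=g\psi$ and $\chi=f(P)u$. Both functions are in $\mathcal S$, and $p*\chi=-i\pi u$. Evaluating at $0$, where $u$ vanishes, gives $\langle p,\chi\rangle=0$. Since $\bar u=-(i/\pi)\,p*\bar\chi$, formula \eqref{form} becomes
$$\pi(\psi,C\psi)=-2\pi\Im\langle p,\bar u\chi\rangle=2\Re\big\langle p,\ \chi\cdot(p*\bar\chi)\big\rangle=\big\langle Y[p],\ \chi(x)\overline{\chi(y)}\big\rangle .$$
In the last step the term $p(x)p(y)$ contributes $|\langle p,\chi\rangle|^2=0$, and the other two terms of $Y[p]$ contribute $\langle p,\chi\cdot(p*\bar\chi)\rangle$ and its complex conjugate. Now $Y[p]=\iint Y[c_\lambda,c_\mu]\,d\rho(\lambda)d\rho(\mu)$, so Lemma \ref{YB} shows that $(\psi,C\psi)\ge0$.

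In the general case choose finitely supported positive measures $\rho_n$ such that $(1+\lambda^{-1})\rho_n\to(1+\lambda^{-1})\rho$ against bounded continuous functions on $(0,\infty)$. Let $f_n,g_n$ be the functions which the previous case associates with the measure
$$\rho_n+A\delta_n+(B/n)\delta_{1/n}.$$
Since $\coth y\le1+1/y$ for $y>0$, we have $f_n\to f$ and $g_n\to g$ pointwise. Their sup norms tend to $1/m_1$ and $1/m_0$. So $C(f_n,g_n)\to C(f,g)$ strongly, and $C(f,g)\ge0$.

The functions $f$ and $g$ are continuous and strictly increasing, so $C\ne0$ by \cite[Theorem 1.2]{HK}. Dominated convergence gives
$$g(\infty)=\frac1{m_0},\qquad g'(0)=\frac1{m_1},\qquad f(\infty)=\frac1{m_1},\qquad f'(0)=\frac{\pi}{2m_0}.$$
Thus $m_1f$ and $m_0g$ are normalized, and the product of their derivatives at $0$ is $\pi/2$.

Finally suppose that $f\in K_a$ and $g\in K_b$ with $ab=\pi/2$. By \eqref{jensen} these two derivatives are at most $\hat a$ and $\hat b$. Since $\hat a\hat b=\pi/2$, equality holds in \eqref{jensen} for $m_0g$ at $x=0$. Hence $m_0g=\tanh\hat bx$.
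\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Let $f(\xi)=\xi/(s+|\xi|)$ and $g_t(x)=x/(t+|x|)$. These functions are normalized, their commutator is non-zero, and $f'(0)g_t'(0)=1/st$. So the condition $st\ge2/\pi$ is necessary by Theorem \ref{main}.

Put $t_0=2/\pi s$. Theorem \ref{harmonic} with $A=1$, $B=t_0$ and $\rho=0$ gives $C(f,g_{t_0})\ge0$. Now let $t\ge t_0$ and $\psi\in C_0^\infty(\R\setminus\{0\})$, and put $u=g_t\psi$. Since $1/g_t=1/g_{t_0}+(t-t_0)/x$, we have $\psi=\psi_0+(t-t_0)\psi_1$, where $\psi_0=u/g_{t_0}$ and $\psi_1=u/x$. By \eqref{form} and $i[f(P),Q]=f'(P)$,
\begin{align*}
(\psi,C(f,g_t)\psi)&=-2\Im(\psi_0,f(P)u)-2(t-t_0)\Im(\psi_1,f(P)u)\\
&=(\psi_0,C(f,g_{t_0})\psi_0)+(t-t_0)(\psi_1,f'(P)\psi_1)\ge0 .
\end{align*}
Such $\psi$ are dense in $L^2(\R)$.
\end{proof}

\section{Theorem \ref{tangent} - pairs near a rank one pair}\label{s5}

The idea of proving positivity by applying Schoenberg's theorem to the logarithm of the kernel of $C$ is taken from Frank and Ivanisvili \cite{FI}. The theorem states that if a Hermitian kernel $R$ satisfies $\sum\bar a_ja_kR(x_j,x_k)\ge0$ whenever $\sum a_j=0$, then $e^R$ is positive semidefinite \cite[Chapter 3, Theorem 2.2]{BCR}.

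Let $S(\xi)=\pi\xi/\sinh(\pi\xi/2)$, so that $S(P)$ is convolution with $\sech^2$. Define
\begin{equation}\label{geps}
g_\eps=\tanh G_\eps,\quad G_\eps(x)=x+\eps\varphi(x),\quad\varphi(x)=-\int V(t)\big(\tanh(x-t)+\tanh t\big)\,dt .
\end{equation}
All derivatives of $\varphi$ of positive order are bounded. We assume $\eps\|\varphi'\|_\infty\le1/4$, so that $g_\eps$ is normalized. Next put
$$\ell(u)=\frac1{2\pi}\int(1-e^{iu\xi}+iu\xi)\,\frac{S(\xi)^2W(\xi)}{\xi^2}\,d\xi .$$
Since $W\ge0$, the L\'evy--Khintchine formula shows that $e^{-\eps\ell}$ is the characteristic function of a probability measure. So is $e^{-\eps^{3/2}|u|}$, and $u/\sinh u$ is the characteristic function of $\frac12\,d\tanh(\pi\xi/2)$. Hence there is a unique normalized $f_\eps$ with
\begin{equation}\label{feps}
\frac12\int e^{iu\xi}\,df_\eps(\xi)=\frac u{\sinh u}\,\exp\big(-\eps\ell(u)-\eps^{3/2}|u|\big).
\end{equation}
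Clearly $g_\eps\to\tanh x$, and $f_\eps\to\tanh(\pi\xi/2)$ by L\'evy's continuity theorem.

\begin{lemma}\label{expand}
Let
$$\Lambda_\eps(x,y)=\log\frac{\sinh(G_\eps(x)-G_\eps(y))}{\sinh(x-y)} .$$
The operator with kernel $\partial_x\partial_y\Lambda_\eps$ equals $\eps\,S(P)V(Q)S(P)+O(\eps^2)$ in operator norm.
\end{lemma}

\begin{proof}
We have $\Lambda_0=0$ and
$$\partial_\eps\Lambda_\eps|_{\eps=0}=(\varphi(x)-\varphi(y))\coth(x-y)=\int V(t)\big(\tanh(x-t)\tanh(y-t)-1\big)\,dt .$$
The mixed derivative of this is $\int V(t)\sech^2(x-t)\sech^2(y-t)\,dt$, which is the kernel of $S(P)V(Q)S(P)$. By Taylor's theorem and Schur's test, it suffices to show that $\partial_\eps^2\partial_x\partial_y\Lambda_\eps=O(e^{-|x-y|})$ uniformly in $\eps$.

For $|x-y|\le1$ put $D=\int_0^1\varphi'(y+s(x-y))\,ds$ and $j(z)=\log(z^{-1}\sinh z)$. Then
$$\Lambda_\eps=\log(1+\eps D)+j\big((x-y)(1+\eps D)\big)-j(x-y).$$
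The bound follows because $j$ is smooth and $D$ is bounded together with its derivatives.

For $|x-y|\ge1$ use
$$\partial_x\partial_y\Lambda_\eps=\frac{G_\eps'(x)G_\eps'(y)}{\sinh^2(G_\eps(x)-G_\eps(y))}-\frac1{\sinh^2(x-y)} .$$
Here $|G_\eps(x)-G_\eps(y)|\ge\frac34|x-y|$ and $|\varphi(x)-\varphi(y)|\le\|\varphi'\|_\infty|x-y|$. So the second derivative in $\eps$ is $O(|x-y|^2e^{-3|x-y|/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
When $f$ is bounded and increasing and $g$ is bounded and smooth with bounded derivatives, $C(f,g)$ has the kernel
$$\frac1{2\pi}\,\frac{g(x)-g(y)}{x-y}\int e^{i(x-y)\xi}\,df(\xi)$$
by \cite[Lemma 3.3]{HK}. For $(f_\eps,g_\eps)$ this is $\pi^{-1}\sech G_\eps(x)\,\sech G_\eps(y)\,e^{R_\eps(x,y)}$, where
$$R_\eps(x,y)=\Lambda_\eps(x,y)-\eps\ell(x-y)-\eps^{3/2}|x-y| .$$
The kernel is continuous and non-zero. Hence $(f_\eps,g_\eps)$ is a positive pair exactly when $e^{R_\eps}$ is a positive semidefinite kernel.

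Take finitely many points $x_j$ and numbers $a_j$ with $\sum a_j=0$, and put $\phi=\sum a_j1_{[x_j,\infty)}$. Every compactly supported step function arises in this way, up to a null set. The mixed derivative of $-\ell(x-y)$ is the kernel of $S(P)W(P)S(P)$, and that of $-|x-y|$ is $2\delta(x-y)$. Integrating by parts in both variables and using Lemma \ref{expand}, we obtain
\begin{equation}\label{cond}
\begin{split}
\sum_{j,k}\bar a_ja_kR_\eps(x_j,x_k)={}&\eps\,\big(S(P)\phi,\,(V(Q)+W(P))\,S(P)\phi\big)\\
&+\big(2\eps^{3/2}+O(\eps^2)\big)\|\phi\|^2,
\end{split}
\end{equation}
with the error term uniform in $\phi$.

If $V(Q)+W(P)\ge0$, then for small $\eps$ the right side is non-negative for every $\phi$. By Schoenberg's theorem $e^{R_\eps}$ is positive semidefinite.

Otherwise, since $S(P)$ is bounded with dense range, we can fix a step function $\phi$ for which the coefficient of $\eps$ in \eqref{cond} is negative. For the corresponding points $R_\eps(x_j,x_k)=O(\eps)$. Since $\sum a_j=0$,
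$$\sum_{j,k}\bar a_ja_ke^{R_\eps(x_j,x_k)}=\sum_{j,k}\bar a_ja_kR_\eps(x_j,x_k)+O(\eps^2),$$
and this is negative for small $\eps$.
\end{proof}

\section{Some results that follow from Theorem \ref{main}}\label{s6}

For a normalized positive pair, $f'/2$ and $g'/2$ are bounded probability densities. They are the momentum and position densities of the state $C/\tr C$ (see \cite{FH} and \cite[Section 3.1]{FHS}). Let $\sigma_f,\sigma_g$ be their standard deviations, and let
$$\mathcal E_f=-\int(f'/2)\log(f'/2)\,d\xi$$
and $\mathcal E_g$ be their entropies. Any of these four numbers may be $+\infty$.

\begin{corollary}\label{unc}
Every normalized positive pair satisfies
$$\|f'\|_\infty\|g'\|_\infty\le\frac\pi2,\qquad\sigma_f\,\sigma_g\ge\frac\pi6,\qquad\mathcal E_f+\mathcal E_g\ge4-\log2\pi .$$
All three constants are sharp. Equality holds in the second or the third inequality if and only if $f=\tanh\alpha(\xi-\xi_0)$ and $g=\tanh\beta(x-x_0)$ with $\alpha\beta=\pi/2$.
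\end{corollary}

\begin{proof}
The first inequality and its sharpness follow from \eqref{SP} and the rank one pairs.

Let $X$ be a random variable with density $g'/2$. Then $Z=G(X)$ has density $\frac12\sech^2$, whose variance is $\pi^2/12$ and whose entropy is $2-\log2$. If $(X',Z')$ is an independent copy of $(X,Z)$, then $|X-X'|\ge|Z-Z'|/L(g)$. Also $g'(X)/2=G'(X)\cdot\frac12\sech^2Z$. Therefore
\begin{equation}\label{one}
\sigma_g\ge\frac{\pi}{\sqrt{12}\,L(g)},\qquad\mathcal E_g=2-\log2-\mathbb E\log G'(X)\ge2-\log\big(2L(g)\big).
\end{equation}
The measure $dg$ has the same null sets as Lebesgue measure, because $g$ and $g^{-1}$ are absolutely continuous. So equality holds in either part of \eqref{one} exactly when $G$ is affine. The same statements hold for $f$, and the result follows from $L(f)L(g)\le\pi/2$.
\end{proof}

For a general state the best lower bounds are $1/2$ and $\log\pi e$, the latter by \cite{B}. Both are smaller than the bounds above. The inequality for $\sigma_f\sigma_g$ can also be extracted from the differential inequality in \cite[Section 11]{HK}.

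\begin{remark}
In our notation, the third estimate of \cite[Theorem 11.1]{HK} reads $g'\le2\sqrt3\,\sigma_f(1-|g|)$, under the hypothesis $\sigma_f<\infty$. Theorem \ref{main} gives
$$g'\le\frac{\pi}{2L(f)}\,(1-g^2)$$
without that hypothesis. This is stronger, since $1-g^2<2(1-|g|)$ and, by \eqref{one}, $\pi/2L(f)\le\sqrt3\,\sigma_f$.
\end{remark}

\begin{remark}
Frank and Ivanisvili \cite{FI} proved that $i[\arctan\alpha P,\arctan\beta Q]\ge0$ for $0<\alpha\beta\le3.125$. Evaluating \eqref{SP} at the origin shows that positivity fails for $\alpha\beta>\pi^3/8=3.875\ldots$. We do not know the exact threshold for this pair.
\end{remark}

\end{document}
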